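\documentclass[a4paper,11pt]{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\newcommand{\Modasc}{\hat{\mathcal{A}}}
\newcommand{\RGF}{\mathrm{RGF}}
\newcommand{\ins}{\mathrm{ins}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Modified ascent sequences and Bell numbers:\\ a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duncan and Steingr\'imsson conjectured, and Cerbai proved in two papers,
that for each of the patterns $212$, $1212$, $2132$, $2213$, $2231$ and
$2321$ the Bell numbers count the modified ascent sequences avoiding it,
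and the Stirling numbers of the second kind give the distribution of
ascents. We give one short proof for all six patterns, based on removing
the last copy of the largest repeated letter. It also yields a product
formula for the sequences in which the multiplicity of each letter is
prescribed, and it answers a question of Cerbai on the pattern $2213$.
\end{abstract}

\section{Introduction}

Modified ascent sequences belong to the family of structures counted by
the Fishburn numbers. They first appeared in the work of
Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BMCDK} on
$(\mathbf{2}+\mathbf{2})$-free posets. Cerbai and Claesson~\cite{CC}
later described them by a local condition, which we recall in
Section~\ref{sec_prel}. The subject of this paper is the following
statement, put forward by Duncan and
Steingr\'imsson~\cite[Conjecture~3.6]{DS}.

\begin{conjecture}\label{conj_ds}
Let $y$ be one of $212$, $1212$, $2132$, $2213$, $2231$, $2321$. There
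are as many $y$-avoiding modified ascent sequences of length $n$ with $j$
ascents as there are partitions of an $n$-element set into $n-j$ blocks.
In particular, the $n$th Bell number counts the $y$-avoiding modified
ascent sequences of length $n$.
\end{conjecture}

Cerbai~\cite{Ce1} proved the conjecture for the first five patterns, and
for $12132$ as well. For $212$, to which $1212$, $2132$ and $12132$
reduce, he inserts new maxima and obtains the Stirling recurrence. For
$2213$ and $2231$ he uses a second recurrence, indexed by the number of
copies of $1$. The construction behind it relabels the entries and, in a
special case, moves a block of $1$s to repair a forbidden ascent. He
settled $2321$ in a later paper~\cite{Ce2} by a third method, which
passes through primitive sequences, standardization and Claesson's
results on generalized patterns~\cite{Cl}.

We replace these three arguments by one. Given a sequence, we remove the
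last copy of its largest \emph{repeated} letter $b$, together with an
increasing string of letters greater than $b$. No entry is relabeled or
moved. The pattern dictates where the removed entries have to be put
back, but the data needed to undo the step are the same for all patterns.
A single count therefore finishes every case.

Section~\ref{sec_prel} contains the definitions and reduces the problem
to the patterns $212$, $2213$, $2231$ and $2321$. In
Section~\ref{sec_patterns} we set up the removal step, in the form of its
inverse. In Section~\ref{sec_count} we iterate it to obtain a product
formula and a bijection with restricted growth functions, which proves
Conjecture~\ref{conj_ds}. In Section~\ref{sec_final} we show that for
$2213$ this bijection is a map $\psi$ defined in~\cite{Ce1}, whose
bijectivity on these sequences was left open there. Our proofs use no
result of~\cite{Ce1,Ce2}.

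\section{Preliminaries}\label{sec_prel}

We write $[n]=\{1,\dots,n\}$. A \emph{word} $x=x_1\cdots x_n$ is a finite
sequence of positive integers. The values taken by its entries are its
\emph{letters}, and a \emph{factor} is a string of consecutive entries.
An entry is a \emph{repeat} if an equal entry lies to its left, and a
\emph{leftmost copy} otherwise. A letter is \emph{repeated} if it occurs
at least twice. For $i\ge2$, the entry $x_i$ is an \emph{ascent top} if
$x_{i-1}<x_i$. An \emph{occurrence} of a pattern $y$ in $x$ is a
subsequence of $x$ whose entries compare with each other (by $<$, $=$,
$>$) exactly as those of $y$ do. If there is none, $x$ \emph{avoids} $y$.

A \emph{restricted growth function} is a word $r_1\cdots r_n$ whose
leftmost copies, read from left to right, are $1,2,\dots,k$ for some $k$.
Let $\RGF_{n,k}$ be the set of those of length $n$ and maximum $k$.
Taking $\{i:r_i=j\}$ as the $j$th block identifies $\RGF_{n,k}$ with the
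partitions of $[n]$ into $k$ blocks. Thus $|\RGF_{n,k}|$ is the Stirling
number $S(n,k)$, and $\sum_kS(n,k)$ is the $n$th Bell number.

\subsection{Modified ascent sequences}

Call a nonempty word \emph{modified} if each entry other than the first
is an ascent top exactly when it is a leftmost copy. A \emph{modified
ascent sequence} is a modified word whose set of letters is $[m]$ for
some $m$. This is the characterization of Cerbai and
Claesson~\cite[Lemma~2.1]{CC}, which also serves as the definition
in~\cite{Ce1}. Such a sequence has $m-1$ ascents and, if its length is
$n$, it has $n-m$ repeats. We write $\Modasc(y)$ for the set of modified
ascent sequences avoiding $y$, and $\Modasc_n(y)$ for those of length
$n$. Working with modified words, whose letters need not form an
interval, will let us delete entries without relabeling.

\subsection{General results on modified words}

\begin{lemma}\label{lemma_basic}
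Let $x$ be a modified word.
\begin{itemize}
\item[(i)] A factor of $x$ that consists of leftmost copies is strictly
increasing.
\item[(ii)] Suppose that an entry $a$ lies to the right of an entry
$b>a$, and that some entry greater than or equal to $b$ lies to the right
of $a$. Then the first such entry is strictly greater than $b$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate from the definition. In (ii), the entry in question
has a left neighbor smaller than $b$. It is therefore an ascent top,
hence a leftmost copy, and so it differs from $b$.
\end{proof}

The next reduction is due to Cerbai~\cite[Section~3]{Ce1}. We include a
condensed form of his argument.

\begin{proposition}\label{prop_same}
We have $\Modasc(212)=\Modasc(1212)=\Modasc(2132)=\Modasc(12132)$.
\end{proposition}
\begin{proof}
Each of the four patterns contains $212$ and is contained in $12132$. It
is thus enough to find $12132$ in a modified word $x$ that contains
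$212$. Let $x_i=x_k=b$ have a smaller entry between them, and let $x_j=a$
be the leftmost of the smallest entries between them. Since $x_{j-1}>a$,
the entry $x_j$ is a repeat, and by the choice of $j$ an earlier copy of
$a$ lies to the left of $x_i$. By Lemma~\ref{lemma_basic}(ii), there is
an entry $d>b$ between $x_j$ and $x_k$. Then $a\,b\,a\,d\,b$ is an
occurrence of $12132$.
\end{proof}

\section{Patterns $212$, $2213$, $2231$ and $2321$}\label{sec_patterns}

Throughout this section, $y\in\{212,2213,2231,2321\}$. A \emph{triple}
$(z,b,w)$ consists of
\begin{itemize}
\item a word $z$;
\item a letter $b$ of $z$ such that no letter greater than $b$ is
repeated in $z$;
\item a strictly increasing word $w$, possibly empty, whose letters are
greater than $b$ and do not occur in $z$.
\end{itemize}
We insert $w$ and one more copy of $b$ into $z$. To do so, cut $z=uv$ and
define $x=\ins_y(z,b,w)$ as in the following table.

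\begin{center}
\begin{tabular}{llll}
\toprule
Rule & Used when & $u$ ends with & $x$\\
\midrule
(R1) & $y=212$, or $y=2321$ and $w$ is empty
     & the last entry $=b$ of $z$ & $u\,w\,b\,v$\\
(R2) & $y=2321$ and $w$ is nonempty
     & the last entry $\le b$ of $z$ & $u\,w\,b\,v$\\
(R3) & $y=2213$
     & the last entry $\ge b$ of $z$ & $u\,b\,w\,v$\\
(R4) & $y=2231$
     & the last entry $\ge b$ of $z$ & $u\,b\,v\,w$\\
\bottomrule
\end{tabular}
\end{center}

For instance, the triple $(1241,2,3)$ gives $12\underline{32}41$,
$1241\underline{32}$, $124\underline{23}1$ and
$124\underline{2}1\underline{3}$ under (R1), (R2), (R3) and (R4),
respectively. We call the inserted entries, underlined here, \emph{new},
and the entries of $z$ \emph{old}. Under every rule, $u$ contains all the
old copies of $b$. Consequently,
\begin{equation}\label{eq_star}
\text{$b$ is the largest repeated letter of $x$, and the new $b$ is its
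last copy.}
\end{equation}
Moreover, an old entry is a repeat in $x$ exactly when it is one in $z$.

\begin{lemma}\label{lemma_modified}
The word $x=\ins_y(z,b,w)$ is modified if and only if $z$ is.
\end{lemma}
\begin{proof}
The new entries always satisfy the defining condition. Indeed, the new
$b$ is a repeat whose left neighbor is at least $b$. The entries of $w$
are leftmost copies, and they are ascent tops because $w$ is increasing
and is placed just after an entry that is at most $b$.

The only old entry whose left neighbor can change is the first entry of
$v$. Under (R1), its neighbor is $b$ in both $z$ and $x$. Under (R2), it
is greater than $b$ and its neighbor is at most $b$ in both words. Under
(R3) and (R4), it is smaller than $b$ and its neighbor is at least $b$ in
both words. So it is an ascent top in $x$ exactly when it is one in $z$.
\end{proof}

\begin{lemma}\label{lemma_avoid}
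If $z$ is modified and avoids $y$, then $x=\ins_y(z,b,w)$ avoids $y$.
\end{lemma}
\begin{proof}
From an occurrence of $y$ in $x$ we produce one in $z$. Let
$\alpha,\beta,\gamma$ be the letters playing the roles of $1,2,3$ (there
is no $\gamma$ if $y=212$). As $\beta$ is repeated, \eqref{eq_star} gives
$\alpha<\beta\le b$. In particular, the entry $\alpha$ is old. Let $e$ be
the last entry of $u$.

(R1) The occurrence uses no entry of $w$, since either $w$ is empty or
all the letters of the occurrence are at most $b$. So it lies in $ubv$,
which is $z$ with the entry $e=b$ doubled. Neither $212$ nor $2321$ has
two equal adjacent letters, so at most one of these two copies of $b$ is
used, and $z$ contains $y$.

(R2) All the entries of $wbv$ are at least $b$. Hence $\alpha$ lies in
$u$, and so does the whole occurrence $\beta\gamma\beta\alpha$.

(R3) The occurrence is $\beta\beta\alpha\gamma$. If $\alpha$ lies in $v$,
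then so does $\gamma$, and all four entries are smaller than $b$, hence
old. Otherwise $\beta\beta\alpha$ lies in $u$, and is followed by $e$
because $e\ge b\ge\beta>\alpha$. By Lemma~\ref{lemma_basic}(ii), it is
then followed in $z$ by an entry greater than $\beta$.

(R4) The occurrence $\beta\beta\gamma\alpha$ ends with an old entry, so
it lies in $ubv$. There the new $b$ is followed only by smaller entries,
so if it is used at all, it is used as $\gamma$. In that case we replace
it by its left neighbor $e$, which satisfies $e\ge b>\beta$.
\end{proof}

\begin{lemma}\label{lemma_unique}
Let $x$ be a modified word that avoids $y$ and has a repeat. Then
$x=\ins_y(z,b,w)$ for exactly one triple $(z,b,w)$.
\end{lemma}
\begin{proof}
By~\eqref{eq_star}, $b$ has to be the largest repeated letter of $x$, and
the new $b$ has to be its last copy. Write $x=p\,b\,q$ accordingly. Then
$b$ occurs in $p$ but not in $q$. Also, $p$ ends with an entry that is at
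least $b$, since a repeat is not an ascent top.

Let $y\in\{212,2321\}$. The only possible choice is $v=q$ and $p=uw$,
where $w$ is the longest suffix of $p$ whose letters all exceed $b$. Then
$u$ contains $b$ and ends with an entry $e\le b$. If $w$ is empty, then
$e=b$, as $e$ is the last entry of $p$. If $y=212$, then again $e=b$, for
otherwise $b\,e\,b$ would be an occurrence of $212$. In both cases
$u\,w\,b\,v$ has the form required by (R1). If $y=2321$ and $w$ is
nonempty, then an entry of $v$ smaller than $b$ would complete an
occurrence of $2321$. So all the entries of $v$ exceed $b$, as required
by (R2).

Let $y\in\{2213,2231\}$. The only possible choice is $u=p$, with $v$ and
$w$ the subsequences of $q$ formed by the entries smaller and greater
than $b$, respectively. Two copies of $b$ precede $q$. Thus avoiding
$2213$ forces $q=wv$, and avoiding $2231$ forces $q=vw$, as required by
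(R3) and (R4).

In all cases, $w$ is a factor of $x$ made of letters greater than $b$,
and such letters occur only once in $x$. So $w$ is strictly increasing by
Lemma~\ref{lemma_basic}(i), and $(uv,b,w)$ is a triple.
\end{proof}

\begin{proposition}\label{prop_bij}
The map $\ins_y$ is a bijection from the triples $(z,b,w)$ in which $z$
is modified and avoids $y$ to the modified words that avoid $y$ and have
a repeat.
\end{proposition}
\begin{proof}
Lemmas~\ref{lemma_modified} and~\ref{lemma_avoid} show that the images
lie in the stated set. Each word $x$ of that set comes from exactly one
triple by Lemma~\ref{lemma_unique}. The word $z$ in this triple is
modified by Lemma~\ref{lemma_modified}, and avoids $y$ because it is a
subsequence of $x$.
\end{proof}

\section{Restricted growth functions}\label{sec_count}

From here on the choice of pattern plays no part in the count. Let
$c=(c_1,\dots,c_m)$ be a sequence of positive integers with sum $n$. A
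word has \emph{content} $c$ if it consists of $c_a$ copies of $a$ for
each $a\in[m]$. Put
$$
k=n-m+1
\qquad\text{and}\qquad
k_a=1+\sum_{i<a}(c_i-1)\quad\text{for }a\in[m+1],
$$
so that $1=k_1\le k_2\le\dots\le k_{m+1}=k$.

\begin{proposition}\label{prop_product}
For $y\in\{212,2213,2231,2321\}$, the sequences of content $c$ in
$\Modasc(y)$ are in bijection with the tuples
$(t_1,\dots,t_m)\in[k_1]\times\dots\times[k_m]$. In particular, there are
$k_1k_2\cdots k_m$ of them.
\end{proposition}
\begin{proof}
Let $b_2\le\dots\le b_k$ be the list in which each $a\in[m]$ appears
$c_a-1$ times, and let $b_1=0$. Take $x\in\Modasc(y)$ of content $c$. The
inverse of $\ins_y$ removes exactly one repeat, a copy of the largest
repeated letter, and a modified word without repeats is strictly
increasing. By Proposition~\ref{prop_bij}, we can therefore write
$x=z_k$ in exactly one way, where
\begin{equation}\label{eq_build}
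z_1=w_1,\qquad z_j=\ins_y(z_{j-1},b_j,w_j)\quad\text{for }j=2,\dots,k.
\end{equation}
Here $w_1,\dots,w_k$ are strictly increasing words, possibly empty, that
together contain each element of $[m]$ once, and the letters of $w_j$
exceed $b_j$.

Conversely, take any words $w_1,\dots,w_k$ with these properties. The
letter $1$ must be in $w_1$, so $z_1$ is a modified word avoiding $y$.
For $j\ge2$, the letter $b_j$ is in no $w_i$ with $i\ge j$, so it occurs
in $z_{j-1}$. The repeated letters of $z_{j-1}$ are $b_2,\dots,b_{j-1}$,
none of which exceeds $b_j$. Hence $(z_{j-1},b_j,w_j)$ is a triple at
every step, and \eqref{eq_build} produces a sequence of content $c$ in
$\Modasc(y)$.

To choose $w_1,\dots,w_k$ is to choose, for each $a\in[m]$, the index
$t_a$ of the word that contains $a$. The only constraint is $b_{t_a}<a$,
that is, $t_a\le k_a$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $y\in\{212,1212,2132,12132,2213,2231,2321\}$ and $1\le m\le n$.
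Exactly $S(n,n-m+1)$ sequences in $\Modasc_n(y)$ have maximum $m$, or
equivalently $m-1$ ascents. Consequently, $|\Modasc_n(y)|$ is the $n$th
Bell number, and Conjecture~\ref{conj_ds} holds.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop_same}, we may assume that
$y\in\{212,2213,2231,2321\}$. By Proposition~\ref{prop_product}, the
sequences to be counted correspond to the choices of
$$
1=k_1\le k_2\le\dots\le k_{m+1}=k
\qquad\text{and}\qquad
t_a\in[k_a]\quad\text{for }a\in[m].
$$
To such a choice we associate the word
\begin{equation}\label{eq_rgf}
r=f_1f_2\cdots f_m,
\qquad\text{where}\quad
f_a=t_a\,(k_a+1)(k_a+2)\cdots k_{a+1},
\end{equation}
with $f_a=t_a$ if $k_a=k_{a+1}$. Its repeats are $t_2,\dots,t_m$, and its
other entries read $1,2,\dots,k$. Hence $r\in\RGF_{n,k}$. Conversely, an
element of $\RGF_{n,k}$ has $n-k=m-1$ repeats, and cutting it just before
each of them gives its unique factorization of the form~\eqref{eq_rgf}.
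The number of sequences is thus $|\RGF_{n,k}|=S(n,n-m+1)$.
\end{proof}

\begin{example}
Let $r=123\,24\,4\,1\in\RGF_{7,4}$, factored as in~\eqref{eq_rgf}. The
lengths of the factors give $c=(3,2,1,1)$, and their first entries give
$(t_1,t_2,t_3,t_4)=(1,2,4,1)$. Hence $(b_2,b_3,b_4)=(1,1,2)$, while
$w_1=14$, $w_2=2$, $w_3$ is empty and $w_4=3$. The
steps~\eqref{eq_build} are as follows.
\begin{center}
\begin{tabular}{lllll}
\toprule
$y$ & $z_1$ & $z_2$ & $z_3$ & $z_4=x$\\
\midrule
$212$  & $14$ & $1\underline{21}4$ & $121\underline{1}4$
       & $12\underline{32}114$\\
$2321$ & $14$ & $1\underline{21}4$ & $121\underline{1}4$
       & $1211\underline{32}4$\\
$2213$ & $14$ & $14\underline{12}$ & $1412\underline{1}$
       & $1412\underline{23}1$\\
$2231$ & $14$ & $14\underline{12}$ & $1412\underline{1}$
       & $1412\underline{2}1\underline{3}$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

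\section{Final remarks}\label{sec_final}

The last step of our proof is the familiar expansion of $S(n,k)$ as a
complete homogeneous symmetric polynomial evaluated at $1,\dots,k$. The
product in Proposition~\ref{prop_product} is not stated in~\cite{Ce1},
but for $212$, $2213$ and $2231$ it can also be read off from the
constructions there. The idea of turning the monotone runs of a word into
the blocks of a partition, which is what (R3) amounts to, appears for
permutations in Claesson's work~\cite{Cl}.

The closest precursor of our bijection is the map $\psi$
of~\cite[Section~3.1]{Ce1}, where the factorization~\eqref{eq_rgf} is
also used. Given a modified ascent sequence $x$, label the copies of $1$
by $1,2,\dots$ from left to right. For $a=2,3,\dots$ in turn, give the
leftmost copy of $a$ the label of its left neighbor, and give the other
copies the next unused labels from left to right. The word $\psi(x)$
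lists the labels of the copies of $1$, then those of the copies of $2$,
and so on, each group in increasing order. Cerbai observed numerically
that $\psi$ appears to be bijective on $\Modasc(2213)$ and left the proof
open.

\begin{corollary}
The map $\psi$ is a bijection from $\Modasc_n(2213)$ to the restricted
growth functions of length $n$.
\end{corollary}
\begin{proof}
Build $x\in\Modasc_n(2213)$ as in~\eqref{eq_build}. Label the entries of
$w_1$ by $1$, and those of $b_jw_j$ by $j$ for $j\ge2$. Rule (R3) inserts
the increasing word $b_jw_j$ as a factor, either at the end or inside a
descent, so it never splits an earlier such factor or $w_1$. Hence every
leftmost copy other than $x_1=1$ has the label of its left neighbor.
By~\eqref{eq_star}, the repeats of a letter $a$ have the labels
$k_a+1,\dots,k_{a+1}$ from left to right. This is therefore the labeling
that defines $\psi$. The leftmost copy of $a$ has label $t_a\le k_a$, so
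the group of labels of $a$ is $f_a$. Thus $\psi(x)$ is the word $r$
in~\eqref{eq_rgf}, and $\psi$ is the bijection from the proof of
Theorem~\ref{thm_main}.
\end{proof}

\end{document}
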